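# One balance equation proves the BiPPR theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Lofgren's thesis says that the bidirectional algorithm BiPPR estimates a Personalized PageRank value of size at least $\delta$ in time $O(\sqrt{d/\delta})$, averaged over targets, where $d$ is the average degree. We give a short proof that quotes no external result. It rests on one equation: what a vertex has pushed, plus what it still holds, is what it has received. Summing this equation over targets bounds the running time, with no reference to PageRank. Averaging it over the endpoint of a walk shows that the estimate is unbiased. One exponential moment then gives the accuracy, with no case analysis. We keep the thesis's algorithm, its number of walks and its dependence on every parameter. We also remove one hypothesis and reduce the additive error.

## 1. The theorem

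Let $G$ be a directed graph with $n$ vertices and $m$ edges. Let $W$ be a row-stochastic matrix supported on its edges, and put $d=m/n\ge1$. Fix $\alpha\in(0,1)$ and a source distribution $\sigma$, written as a row vector. A single source vertex is the case of a point mass.

A *walk* starts at a vertex drawn from $\sigma$. At each step it stops with probability $\alpha$ and otherwise moves according to $W$. It makes $1/\alpha$ vertex visits in expectation. The distribution of its endpoint is the Personalized PageRank vector $\pi=\alpha\sum_{k\ge0}(1-\alpha)^k\sigma W^k$. Separating the term $k=0$ gives the usual defining equation

$$
\pi=\alpha\sigma+(1-\alpha)\pi W. \tag{1}
$$

The following algorithm [1, 2] estimates $\pi(t)$. Here $x$ and $r$ are sparse column vectors, and $\mathbf 1_t$ is the indicator vector of $t$.

> **BiPPR** (target $t$, threshold $\theta>0$, number of walks $N$)
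>
> 1. Set $x=0$ and $r=\mathbf 1_t$.
> 2. While some vertex $v$ has $r(v)>\theta$, *push* at any such $v$. That is, move the amount $z=r(v)$ from $r(v)$ to $x(v)$, and then add $(1-\alpha)W(u,v)\,z$ to $r(u)$ for every in-neighbour $u$ of $v$.
> 3. Sample $N$ independent walks, with endpoints $U_1,\dots,U_N$, and return
> $$\hat\pi=\alpha\,\sigma x+\frac1N\sum_{i=1}^N r(U_i).$$

In [1], $\theta$ is called $r_{\max}$ and $\alpha x$ is called $p^t$. As in [5, 7], we empty $r(v)$ before updating the in-neighbours, so that self-loops are treated correctly.

We use the cost model of [1]. Arithmetic, dictionary operations, reading an edge or an entry of $\sigma$, and sampling a start vertex or a step each take constant time. The vertices with $r(v)>\theta$ are kept in a list, so a push at $v$ costs $O(1+d^{\rm in}(v))$. This includes updating the scalar $\sigma x$.

**Theorem.** *Let $\varepsilon,\delta\in(0,1]$ and $p_f\in(0,1)$. Put*

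$$
L=\ln\frac2{p_f},\qquad N=\left\lceil\frac{3L\theta}{\varepsilon^2\delta}\right\rceil .
$$

**(a)** *For every target $t$ and every $\theta>0$, with probability at least $1-p_f$,*

$$
|\hat\pi-\pi(t)|\le\varepsilon\max\{\pi(t),\delta\}.
$$

**(b)** *For $\theta=\varepsilon\sqrt{d\delta/L}$ and a uniformly random target, the expected running time is*

$$
O\!\left(\frac1{\alpha\varepsilon}\sqrt{\frac{dL}{\delta}}\right).
$$

This contains Theorems 1 and 2 of [1], which together are the main result of the thesis. The values of $N$ and $\theta$ are those chosen in its proofs. The thesis writes $\log(1/p_f)$ for $L$ inside the $O(\cdot)$, which is of the same order for $p_f\le 1/2$.

## 2. The proof

The vectors $x$ and $r$ are always nonnegative. At any time between pushes, a vertex $u$ has received its initial amount $\mathbf 1_t(u)$, plus $(1-\alpha)W(u,v)\,x(v)$ from each vertex $v$. Of this, it has pushed $x(u)$ and still holds $r(u)$. Therefore

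$$
\boxed{\,x+r=\mathbf 1_t+(1-\alpha)Wx\,.} \tag{2}
$$

### Running time: sum (2) over the targets

Consider the $n$ runs, one for each target, each after any finite number of pushes. Let $X$ be the sum of their vectors $x$. Add their equations (2) and drop the nonnegative residuals. For every vertex $v$,

$$
X(v)\le 1+(1-\alpha)(WX)(v)\le1+(1-\alpha)\max_u X(u).
$$

Hence $\max_v X(v)\le1/\alpha$. Each push at $v$ adds more than $\theta$ to $X(v)$, so *each vertex is pushed at most $1/(\alpha\theta)$ times in all $n$ runs together*. In particular, every run terminates.

Up to a constant factor, the pushes therefore cost at most $(n+m)/(n\alpha\theta)\le 2d/(\alpha\theta)$ on average over targets. The walks cost $N/\alpha$ in expectation. Put $T=\varepsilon^{-1}\sqrt{dL/\delta}$, which is at least $\sqrt{\ln2}$. The threshold in (b) gives $d/\theta=T$ and $N=\lceil3T\rceil$, so the total is $O(T/\alpha)$. This proves (b).

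### Mean: multiply (2) by $\pi$

Fix $t$ and the final vectors $x$ and $r$. By (1), $(1-\alpha)\pi Wx=\pi x-\alpha\sigma x$. Multiplying (2) on the left by $\pi$ and cancelling $\pi x$ gives

$$
\alpha\sigma x+\pi r=\pi(t). \tag{3}
$$

Since $\mathbb E\,r(U_i)=\pi r$, the estimate is unbiased. Equation (3) also shows that $\pi r\le\pi(t)$.

### Deviation: one exponential moment

The variables $Y_i=r(U_i)/\theta$ are independent, lie in $[0,1]$, and have mean $\mu=\pi r/\theta$. Put

$$
Z=\sum_{i=1}^N(Y_i-\mu)=\frac N\theta\bigl(\hat\pi-\pi(t)\bigr),
\qquad
K=\frac N\theta\max\{\pi(t),\delta\}.
$$

Then $K\ge N\mu$ by (3), and $K\ge3L/\varepsilon^2$ by the choice of $N$. We must show that $\Pr[|Z|>\varepsilon K]\le p_f$.

For $|y|\le1$ we have $e^y\le1+y+\frac34y^2$, because $\sum_{k\ge2}1/k!=e-2<\frac34$. Since $Y_i^2\le Y_i$, every $\lambda\in[-1,1]$ satisfies

$$
\mathbb E\,e^{\lambda Y_i}\le1+\lambda\mu+\tfrac34\lambda^2\mu\le e^{\lambda\mu+\frac34\lambda^2\mu}.
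$$

By independence, $\mathbb E\,e^{\lambda Z}\le e^{\frac34\lambda^2K}$. Markov's inequality with $\lambda=\pm\frac23\varepsilon$ now gives

$$
\Pr[|Z|>\varepsilon K]\le2e^{\frac13\varepsilon^2K-\frac23\varepsilon^2K}=2e^{-\varepsilon^2K/3}\le2e^{-L}=p_f .
$$

This proves (a). $\qquad\blacksquare$

## 3. Previous results and what is new

### Previous results

The algorithm and the theorem are due to Lofgren, Banerjee and Goel [1, 2]. Write $\pi_s$ for the PageRank vector with source vertex $s$. Their proof has three parts.

1. It quotes the push invariant of Andersen, Borgs, Chayes, Hopcroft, Mirrokni and Teng [3]:
$$\pi_s(t)=p^t(s)+\sum_v\pi_s(v)\,r(v)\qquad\text{for every vertex } s.$$
2. It applies this invariant at every vertex $v$ to get $p^t(v)\le\pi_v(t)$. It then counts pushes using $\sum_t\pi_v(t)=1$, following Lofgren and Goel [4].
3. It quotes two Chernoff bounds and treats three cases, according to how $\pi r$ and $\pi(t)$ compare with $\delta$. The third case returns to the push procedure to show that a nonzero $p^t(s)$ is at least $\alpha\theta$. That case needs the hypothesis $\theta>2e\delta/(\alpha\varepsilon)$.

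The simplest later analysis that I know is that of Wang, Wei, Wen and Yang [5, Section 5], written for the uniform source; see also Thorup and Wang [6]. It keeps the invariant and replaces part 3 by the variance bound $\operatorname{Var}\hat\pi\le\theta\pi(t)/N$. This is enough for constant failure probability. To obtain the factor $\sqrt L$ from a variance bound, one takes a median of independent repetitions. That changes the estimator and needs a further tail bound.

Bertram, Jensen, Thorup, Wang and Yan [7, Section 3.1] give a recent account that also follows parts 1 and 2. For constant $\alpha,\varepsilon,p_f$, they show that the average-case complexity in the adjacency-list model is $\tilde\Theta(\min\{m,\sqrt{d/\delta},1/\delta\})$. In [8] they study instance optimality, using an algorithm with additional components.

### What is new in the proof

| Task | Thesis [1] | Variance route [5–7] | This paper |
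|---|---|---|---|
| Fact needed about pushes | PageRank invariant for all $n$ sources | The same | Equation (2), which does not involve PageRank |
| Counting pushes | Compare $p^t(v)$ with $\pi_v(t)$ for all $v,t$ | The same | $\max X\le1+(1-\alpha)\max X$ |
| Failure probability $p_f$ | Two Chernoff bounds, three cases, a further property of pushes | Variance, Chebyshev, median, binomial tail bound | One exponential moment, no cases |
| Estimator at failure probability $p_f$ | BiPPR | Median of BiPPR estimates | BiPPR |

The main change is the running-time argument, which I have not seen before. It superposes the $n$ runs and takes a maximum. Efficiency then no longer depends on correctness, and the family of vectors $(\pi_v)_v$ disappears from the proof. The only PageRank identity used is the defining equation (1), once, for the given source. The one case of the classical invariant that is still needed, equation (3), follows by a single multiplication.

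The earlier proofs are not long, and simplicity is partly a matter of judgement. The concrete claim is that Section 2, with everything proved, is shorter than the argument in [1] even before that argument's three quoted results are proved. It also has fewer steps than the variance route at the same strength.

### What is new in the statement, relative to [1]

**Smaller additive error.** When $\pi(t)\le\delta$, the error is at most $\varepsilon\delta$ instead of $2e\delta$, with the same number of walks. This form of guarantee is standard in later work such as [7].

**No lower bound on $\theta$.** The hypothesis $\theta>2e\delta/(\alpha\varepsilon)$ is gone. The threshold used in Theorem 2 of [1] satisfies that hypothesis only if

$$
\delta<\frac{\alpha^2\varepsilon^4d}{4e^2L}.
$$

As written, the two theorems of [1] therefore apply to the same run only in that range. Parts (a) and (b) apply together for all parameters.

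### Credit for the ingredients

Equation (2) is known. Zhang, Lofgren and Goel [9, Lemma 4] show by matrix inversion that it is equivalent to the invariant of [3], and they use it to handle edge updates. Their count of pushes still goes through the values $\pi_v(t)$. An analogous equation underlies the Gauss–Seidel view of push algorithms [10]. Reading such an equation as a balance of amounts sent and received is the standard *odometer* viewpoint on sandpiles; see, for example, [11].

The exponential-moment calculation is the classical Bernstein–Chernoff method, and using an upper bound in place of the true mean is a standard device; see [12]. A Bernstein-type bound was used for a related forward-push estimator in [13]. None of these results is assumed in Section 2.

## 4. Two further consequences

**Adaptive thresholds.** The mean and deviation arguments use only (2), $x\ge0$ and $0\le r\le\theta$. One may therefore stop pushing by any rule that is independent of the walks, and then take $\theta=\max_v r(v)$. Part (a) still holds. (If $r=0$, then (3) gives $\pi(t)$ exactly.) This covers the time-balanced variant in [1, Section 3.2.3], whatever threshold it reaches.

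**Undirected graphs.** For the simple random walk on an undirected graph, the row vector $D$ of degrees satisfies $DW=D$. Multiplying (2) by $D$ gives

$$
\alpha Dx+Dr=D(t).
$$

The pushes for target $t$ therefore cost $O(Dx/\theta)=O\bigl(D(t)/(\alpha\theta)\bigr)$. This push bound is known; see [5, Section 2.4]. It follows that (b) holds for *every* target, with $D(t)$ in place of $d$ in both the threshold and the running time. These are the guarantees of Theorems 3 and 4 of [1], which the thesis obtains with a second algorithm, a second invariant and two more lemmas.
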